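\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\psip}{\psi(2S)}
\newcommand{\psipp}{\psi(3770)}
\newcommand{\jpsi}{J/\psi}
\newcommand{\EE}{e^+e^-}
\newcommand{\KK}{K^+K^-}
\newcommand{\BR}{{\cal B}}
\newcommand{\Ker}{{\cal K}}
\newcommand{\TT}{{\cal T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\tr}{\,{\rm tr}\,}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{The Interference between Continuum and Resonance as an Observable
in $\EE\rightarrow c\overline{c}$ Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interference between a vector charmonium and the continuum is usually
inferred from an energy scan, which leaves two solutions for the branching
fraction, or a whole interval if the mode has several amplitudes. We show
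that the interference can be measured directly. The angular distribution of
a soft photon accompanying the hadrons contains three coefficients. One
linear combination of them is proportional to the branching fraction and is
independent of the size and phase of the continuum amplitude. The relation
holds to all orders in the eikonal approximation, for any beam energy spread
and any mode with charged hadrons, so that data at one energy give a unique
branching fraction. The same distribution removes the multiple solutions for
any number of overlapping resonances. For hyperon pairs, charged or neutral,
we obtain a unique solution from the spin density matrix. The two BESIII
solutions for $\psip\to\KK$ predict charge asymmetries of about $+16\%$ and
$-1\%$ in $\KK\gamma$. About 900 events would separate them by five
statistical standard deviations. The existing sample contains an estimated
2300 such events before detection losses.
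\end{abstract}
\maketitle

\section{Introduction}

Most of what is known about the decays of vector charmonia comes from $\EE$
colliders, and BESIII has now recorded $10^{10}$ $\jpsi$ and $2.7\times10^9$
$\psip$ events. In these experiments the hadrons produced by the resonance
are also produced directly by the virtual photon. Wang, Yuan, Mo and
Zhang~\cite{wymz} stressed that this continuum amplitude and its interference
with the resonance can bias a branching fraction substantially. They
described the bias by a ratio $k$, which they evaluated as a function of
unknown phases, and they recommended a scan of each mode. Guo and
Yuan~\cite{guoyuan} later quantified the largest possible bias and concluded
that data at three or more energies are needed. Such scans now exist, but
they do not give a unique answer.

For the $\jpsi$, the branching fraction to $\Sigma^+\bar\Sigma^-$ is found to
be $1.14\times10^{-3}$ or $1.19\times10^{-3}$~\cite{bessigma}, and that to
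$K_S^0K^+\pi^-$ is $5.17\times10^{-3}$ or
$5.36\times10^{-3}$~\cite{beskkpi}. In each case the two solutions have
opposite signs of the phase $\Phi$ between the strong and electromagnetic
amplitudes.

For the $\psip$ the ambiguity is much larger than the errors. The $\KK$ scan
gives~\cite{beskk}
\beq
\begin{array}{ll}
\BR=(7.49\pm0.41)\times10^{-5}, & \Phi=(110.1\pm6.7)^\circ,\\
\BR=(10.94\pm0.48)\times10^{-5}, & \Phi=(-106.8\pm5.7)^\circ,
\end{array}
\label{twosol}
\eeq
and the $p\bar p$ scan also has two solutions~\cite{bespp}.

For the $\psipp$, whose non-$D\overline D$ decays are small effects on a
large continuum, the two solutions for $\Lambda\bar\Lambda$ differ by a
factor of six~\cite{besll}.

The common cause is that a line shape measures only the modulus of an
amplitude. The resulting solutions have been counted and
constructed~\cite{multi}, and more luminosity cannot separate them. We show
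here that the missing information is carried by events with a soft photon,
which are already in the same data. If the photon comes from the hadrons, the
annihilation took place on the resonance. If it comes from the beams, the
annihilation took place below the resonance. The interference of these two
possibilities compares the amplitudes at the two energies.

The ingredients have a long history. Bremsstrahlung was proposed as a probe
of time delays in nuclear reactions by Eisberg, Yennie and Wilkinson, and by
Feshbach and Yennie~\cite{eyw}. Optical phases are likewise recovered by
interfering a pulse with a frequency-shifted copy~\cite{spider}. Soft
radiation near a narrow resonance has been resummed, including initial--final
interference, in Refs.~\cite{gps,ceex}. The associated charge asymmetry has
been used to study radiation from hadrons~\cite{asym,babarasym}. To our
knowledge, the new results are the continuum-independent formula for the
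branching fraction, Eq.~(\ref{main}), the uniqueness result for several
resonances, and the spin formula, Eq.~(\ref{spin}).

We first determine exactly what a scan leaves open and then derive these
results. Next we apply them to the three charmonium states. Finally we
examine the dependence on experimental conditions. The numbers we give are
evaluations of closed formulas with published inputs. No detector simulation
has been made.

\section{Experimentally observed cross sections}

\subsection{The line shape}
\label{scan}

Consider an exclusive mode $f$ near a resonance of mass $M$ and width
$\Gamma$. Its amplitude depends on the helicities and on the point $\Omega$
of the hadronic phase space. We regard it as a vector, with scalar product
$(a,b)=\int d\Omega\,a^\dagger b$, normalized so that $\|A\|^2$ is the cross
section. We make two assumptions.

(i) At annihilation energy $E$ the amplitude is
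\beq
A(E)=c+r\,D(E),\quad D=\frac1{x+i},\quad x=\frac{E-M}{\Gamma/2},
\label{amp}
\eeq
with $c$ and $r$ independent of $E$. Here $c$ is the continuum amplitude
$a_c$ of Ref.~\cite{wymz}, and $rD$ is the sum $a_{3g}+a_\gamma$ of the
strong and electromagnetic resonance amplitudes. Vacuum polarization is
included in both. Nothing is assumed about their sizes, phases or dependence
on $\Omega$.

(ii) Events containing a photon of energy above a cut $\Lambda$ are rejected,
and softer photons, real or virtual, couple through eikonal
currents~\cite{yfs}. Virtual photons above $\Lambda$ are absorbed into $c$,
$r$ and a known factor $Z$ from the electron line. This is the leading
approximation when $\Lambda$ is large compared with $\Gamma$ and small
compared with the scales on which the hadronic amplitudes vary.

The results of this section are exact consequences of (i) and (ii).
Corrections are discussed in Sec.~\ref{cond}. Define
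\beq
C=\|c\|^2,\qquad R=\|r\|^2,\qquad X+iY=(c,r),
\eeq
with $C>0$. The quantity to be measured is
\beq
R=\frac{12\pi}{M^2}\,\BR_{ee}\BR_f ,
\eeq
where $\BR_f$ includes decay photons below $\Lambda$.

At nominal energy $W$, initial state radiation and the energy spread replace
a function $F(E)$ by
\beq
\av{F}=Z\!\int\! dW'\,G(W'-W)\!\int_0^\infty\! d\epsilon\,
\rho(\epsilon)\,F(W'-\epsilon).
\label{smear}
\eeq
Here $G$ is a Gaussian of width $\Delta$. The distribution $\rho$ of the
radiated energy is fixed by
\beq
\int d\epsilon\,\rho(\epsilon)e^{i\epsilon t}
=\exp\Big[\beta\int_0^\Lambda\frac{d\omega}{\omega}(e^{i\omega t}-1)\Big],
\label{rho}
\eeq
with $\beta=(2\alpha/\pi)[\ln(M^2/m_e^2)-1]$. For $\epsilon<\Lambda$, $Z\rho$
is the soft part of the usual radiator~\cite{kf}.

This smearing is injective on bounded rational functions. Indeed, suppose
that $\av F=0$ on an interval of $W$. The Gaussian makes $\av F$ an entire
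function of $W$, so it vanishes everywhere. The limit $W\to\infty$ gives
$F(\infty)=0$, and hence $F$ is square integrable. The Fourier transforms of
$G$ and $\rho$ have no zeros, so $F=0$.

With $L=|D|^2=1/(1+x^2)$, the observed cross section is
\beq
\sigma(W)=\av{\|A\|^2}=C\av1+2X\av{xL}+P\av L ,
\label{line}
\eeq
where
\beq
P=R+2Y .
\eeq
A perfect scan therefore determines $C$, $X$ and $P$, and nothing else.

To see what this implies for $R$, let $r_\perp$ be the part of $r$ orthogonal
to $c$. Then $CR=X^2+Y^2+C\|r_\perp\|^2$. Substituting $R=P-2Y$ gives
\beq
(Y+C)^2=S^2-C\|r_\perp\|^2,\quad S^2\equiv C^2+CP-X^2 ,
\label{circle}
\eeq
and so
\beq
R_-\le R\le R_+,\qquad R_\pm=P+2C\pm2S .
\label{interval}
\eeq
The end points are reached if and only if $r$ is parallel to $c$, as for a
mode with one form factor. They are the two familiar solutions~\cite{multi}.
If the mode has two or more independent amplitudes, $\|r_\perp\|$ can be
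chosen to satisfy Eq.~(\ref{circle}) for any $|Y+C|\le S$. Every value in the
interval then gives the same line shape. This partial coherence is well known
for atomic resonances~\cite{fano}.

For baryon pairs and many-body modes, the two fitted solutions are thus
bounds. If the resonance and the continuum have different angular or Dalitz
distributions, the true value is neither of them.

\subsection{The cross section with a soft photon}

Let a photon have momentum $\bm q=\omega\bm n$, at angle $\theta$ to the
electron direction $\hat{\bm z}$. For a linear polarization
$\bm\varepsilon$, the eikonal currents of the initial and final states are
$J_{I,F}=e\,\bm\varepsilon\cdot\bm j_{I,F}/\omega$, with
\beq
\bm j_I=\frac{2\hat{\bm z}_T}{\sin^2\theta},\qquad
\bm j_F=\sum_h\frac{Q_h\,\bm v_{hT}}{1-\bm n\cdot\bm v_h}.
\label{currents}
\eeq
Here $Q_h$ and $\bm v_h$ are the hadron charges and velocities, and $T$
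denotes the part transverse to $\bm n$. The electron mass is neglected in
Eq.~(\ref{currents}), which we use for photons detected away from the beams.
It is kept in $\beta$.

Let $b(q)$ be the photon annihilation operator and $H$ the free photon
Hamiltonian. Each current is classical and separately conserved. Up to a
phase which drops out below, it acts as a unitary displacement operator,
\beq
U_{I,F}^\dagger\,b(q)\,U_{I,F}=b(q)+J_{I,F}(q),\qquad\omega<\Lambda .
\label{disp}
\eeq
An infrared cutoff is understood. It can be removed in the final formulas
because Eq.~(\ref{rho}) is finite.

Write Eq.~(\ref{amp}) as $A(E)=\int dt\,e^{iEt}\tilde A(t)$, where
\beq
\tilde A(t)=c\,\delta(t)-\frac{i\Gamma}2\,r\,\Theta(t)\,e^{-iMt-\Gamma t/2}.
\eeq
The variable $t\ge0$ is the delay between the annihilation and the appearance
of the hadrons. During this time the system is neutral. The photon field is
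therefore displaced by $U_I$, evolves freely for a time $t$, and is then
displaced by $U_F$. At collision energy $W'$ its final state is
\begin{align}
|\Psi\rangle&=\int dt\,e^{iW't}\tilde A(t)\,U_F\,e^{-iHt}\,U_I|0\rangle
\nonumber\\
&=U_F\,A(W'-H)\,U_I|0\rangle .
\label{state}
\end{align}
This is the resummed amplitude of Refs.~\cite{gps,ceex} in operator form. It
contains all real and virtual soft photons, including those exchanged between
the beams and the hadrons.

In the coherent state $U_I|0\rangle$ the photons are independent and have
mean spectrum $\beta\,d\omega/\omega$. The distribution of $H$ in this state
is therefore the function $\rho$ of Eq.~(\ref{rho}). Since $U_F$ is unitary,
it cancels in $\langle\Psi|\Psi\rangle$, and we recover Eq.~(\ref{line}).
This is the known cancellation of initial--final interference in inclusive
rates~\cite{fkm}.

Now count the photons of momentum $q$, without restricting the other photons
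below $\Lambda$. Their density is the squared norm of $b(q)|\Psi\rangle$.
Equation~(\ref{disp}) and the relation $b(q)H=(H+\omega)b(q)$ give
\begin{multline}
b(q)|\Psi\rangle=U_F\big[J_F\,A(W'-H)\\
+J_I\,A(W'-\omega-H)\big]U_I|0\rangle .
\end{multline}
Again $U_F$ cancels in the norm, and the bracket is a function of $H$ alone.
We sum over polarizations, insert the phase space
$d^3q/[2\omega(2\pi)^3]$, and average over $W'$. The result is
\begin{multline}
\frac{d\sigma}{d\omega\,d^2n\,d\Omega}=\frac{\alpha}{4\pi^2\omega}
\big[\,\bm j_F^2\,\TT_{FF}\\
+2\,\bm j_I\!\cdot\!\bm j_F\,\TT_{IF}+\bm j_I^2\,\TT_{II}\big],
\label{photon}
\end{multline}
where
\begin{align}
\TT_{FF}&=\av{A(E)^\dagger A(E)},\nonumber\\
\TT_{IF}&=\re\av{A(E-\omega)^\dagger A(E)},\label{coef}\\
\TT_{II}&=\av{A(E-\omega)^\dagger A(E-\omega)}.\nonumber
\end{align}
No expansion in $\alpha$, $\Gamma/\omega$ or $\Gamma/\Delta$ has been made.
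The coefficients do not depend on $\bm n$, and all three involve the same
average, Eq.~(\ref{smear}).

If $f$ contains charged hadrons, the three coefficients can be measured
separately. Fix $\Omega$, and suppose that a linear combination of
$\bm j_I^2$, $\bm j_I\cdot\bm j_F$ and $\bm j_F^2$ vanishes on an open set of
directions $\bm n$. By analyticity of Eq.~(\ref{currents}) it vanishes for
all $\bm n\neq\pm\hat{\bm z}$. If $\bm j_F(\hat{\bm z})\ne0$, the three
functions behave as $\theta^{-2}$, $\theta^{-1}$ and $\theta^0$ when
$\theta\to0$ at a generic azimuth. The combination must then be trivial.

It remains to check the condition on $\bm j_F(\hat{\bm z})$. This vector is
an analytic function of the hadron momenta. It is nonzero when two oppositely
charged hadrons move back to back across the beam and the others are at rest.
Hence it is nonzero for almost every $\Omega$. Any open region of photon
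directions thus determines the three coefficients almost everywhere, and with
them their integrals $T_{FF}$, $T_{IF}$ and $T_{II}$ over $\Omega$.

\subsection{The branching fraction from one energy}

By Eq.~(\ref{coef}),
\beq
T_{FF}-2T_{IF}+T_{II}=\av{\|A(E)-A(E-\omega)\|^2}.
\label{square}
\eeq
The continuum cancels inside the norm, which leaves
$r\,[D(E)-D(E-\omega)]$. We arrive at the main result,
\beq
\boxed{\;\BR_{ee}\BR_f=\frac{M^2}{12\pi}\,
\frac{T_{FF}-2T_{IF}+T_{II}}{\Ker}\;}
\label{main}
\eeq
with
\beq
\Ker=\Big\langle\frac{\omega^2\,L(E)}{(E-\omega-M)^2+\Gamma^2/4}
\Big\rangle>0 .
\label{kernel}
\eeq
The factor $\Ker$ is known and is the same for all modes.
Equation~(\ref{main}) holds at each $W$ and each $\omega<\Lambda$. It
contains no continuum amplitude, phase or degree of coherence. Being linear
in measured rates, it has only one solution.

Two of the three coefficients are ordinary cross sections:
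$T_{FF}=\sigma(W)$ and $T_{II}=\sigma(W-\omega)$. The result can therefore
also be written as
\beq
T_{IF}=\tfrac12\big[\sigma(W)+\sigma(W-\omega)-\Ker R\big].
\label{linear}
\eeq
All points of the interval~(\ref{interval}) have the same $\sigma$, so they
all have different values of $T_{IF}$. Once $R$ is known, a scan gives
$Y=(P-R)/2$. This fixes the phase of $(c,r)$ with its sign, and also
$\|r_\perp\|$.

On the peak of a narrow resonance, with $\omega\gg\Gamma,\Delta$, one has
$\Ker\to\av L$ and $T_{II}\to C\av1$. The interference term in the observed
cross section is then $2(T_{IF}-T_{II})$. The ratio introduced in
Ref.~\cite{wymz} becomes
\beq
k\equiv\frac{\sigma(W)-R\av L}{\sigma(W)}
\;\longrightarrow\;\frac{2T_{IF}-T_{II}}{T_{FF}} ,
\label{kratio}
\eeq
and can be measured with the peak data alone.

\subsection{Several resonances}
\label{several}

Replace Eq.~(\ref{amp}) by $A=\sum_{a=0}^N r_aD_a(E)$. Here $D_0=1$, and
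$D_1,\dots,D_N$ are Breit--Wigner factors with distinct poles in the lower
half plane. For a single amplitude the line shape generically has $2^N$
solutions~\cite{multi}. We show that $T_{IF}$, known on any open rectangle of
$(W,\omega)$, fixes all the products $(r_a,r_b)$.

Suppose that two parameter sets give the same $T_{IF}$ there. By allowing
some $r_a$ to vanish, we may take their poles to be the same. Let $h_{ab}$ be
the difference of their products $(r_a,r_b)$, and put
\beq
F(E',E)=\sum_{a,b}h_{ab}\,D_a^*(E')D_b(E)+{\rm c.c.}
\eeq
Then $\av{F(E-\omega,E)}=0$ on the rectangle. By the injectivity proved in
Sec.~\ref{scan}, $F(E-\omega,E)=0$ for all $E$ and for an interval of
$\omega$. The rational function $F$ thus vanishes on an open set, and so
identically.

The $2N+1$ functions $1$, $D_a$, $D_a^*$ ($a\ge1$) are linearly independent
because their poles differ. Their products in the two variables are then
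independent too. The coefficient of $D_a^*(E')D_b(E)$ in $F$ is $h_{ab}$, or
$2h_{00}$ for $a=b=0$. Hence $h_{ab}=0$. All resonance strengths and relative
phases are unique, for any number of amplitudes.

\subsection{Hyperon pairs}

For neutral hadrons $\bm j_F=0$, and Eq.~(\ref{main}) cannot be used. For a
pair of spin-1/2 hyperons of mass $m$, charged or neutral, the spin offers a
second method. In one-photon annihilation $A$ is a two-component vector
proportional to $(\sqrt2\,G_M,\,2mG_E/M)$. The joint decay distribution is
linear in the matrix $AA^\dagger$ and determines its four real
parameters~\cite{fk}. Since $U_F$ is independent of spin, it cancels as
before, and the data give $\av{AA^\dagger}$. This matrix need not have rank
one, and rank one should not be imposed in the fit.

Put $u=r+ic$, so that $A=(xc+u)/(x+i)$. Then
\beq
\av{AA^\dagger}=\av{x^2L}\,\hat C+\av{xL}\,\hat X+\av L\,\hat U,
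\eeq
with $\hat C=cc^\dagger$, $\hat X=uc^\dagger+cu^\dagger$ and
$\hat U=uu^\dagger$. By injectivity, the three weights are linearly
independent functions of $W$. Three suitable energies therefore determine the
three matrices.

Let $w=c^\dagger u$ and $U=\|u\|^2$. From $\hat U\hat C=w^*uc^\dagger$ we
find
\beq
\tr\hat U\hat C=|w|^2,\qquad \tr\hat U\hat C\hat X=w^*(w^2+CU).
\eeq
The imaginary part of the second trace is $-(CU-|w|^2)\im w$. Since
$R=\|u-ic\|^2=U+C-2\im w$, it follows that
\beq
R=\tr\hat U+\tr\hat C+
\frac{2\im\tr\hat U\hat C\hat X}{\tr\hat U\tr\hat C-\tr\hat U\hat C}.
\label{spin}
\eeq
The denominator equals $C\|r_\perp\|^2$. The solution is thus unique whenever
the complex ratio $G_E/G_M$ differs between the resonance and the continuum.
A similar gain from a second component is known in vectorial phase
retrieval~\cite{vpr}.

One case escapes both methods. If $r$ is parallel to $c$, then
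$A=c\,(x+w/C)/(x+i)$ with $w=X\pm iS$, and the two solutions differ by a
phase that depends only on $E$. If the hadrons are also all neutral, then
$U_F=1$, and this phase drops out of every momentum and spin distribution
obtained from Eq.~(\ref{state}). For a mode such as $K_S^0K_L^0$ the twofold
ambiguity therefore persists under (i) and (ii).

\section{The interference in $\EE\rightarrow c\bar c$ processes}

The interference term in Eq.~(\ref{photon}) changes sign when all hadron
charges are reversed. We construct the corresponding asymmetry for a pair of
charged pseudoscalar mesons of velocity $v$. Neglecting two-photon exchange,
each $\TT$ equals $(3/8\pi)\sin^2\theta_K$ times its integral $T$, where
$\theta_K$ is the polar angle of the positive meson.

Let $\xi$ be the cosine of the angle between this meson and the photon. Let
$\chi$ be the angle between its transverse velocity $\bm v_T$ and
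$\hat{\bm z}_T$. Then
\begin{align}
\cos\theta_K&=\xi\cos\theta+\sqrt{1-\xi^2}\,\sin\theta\cos\chi,\nonumber\\
\bm j_F^2&=\frac{4v^2(1-\xi^2)}{(1-v^2\xi^2)^2},\qquad
\bm j_I^2=\frac4{\sin^2\theta},\\
\bm j_I\cdot\bm j_F&=\frac{4v\sqrt{1-\xi^2}\,\cos\chi}
{\sin\theta\,(1-v^2\xi^2)}.\nonumber
\end{align}
In data the meson axis should be taken along the difference of the two meson
momenta, so that charge conjugation reverses $\cos\chi$ exactly.

Let $\sigma_+$ and $\sigma_-$ be the cross sections for $\cos\chi>0$ and
$\cos\chi<0$, with $\omega_1<\omega<\omega_2$ and $\theta$ in a given range.
Integration over all meson directions gives
\begin{align}
\sigma_++\sigma_-&=\frac{2\alpha}\pi\ln\frac{\omega_2}{\omega_1}\,
(a_{FF}T_{FF}+a_{II}T_{II}),\label{rate}\\
{\cal A}\equiv\frac{\sigma_+-\sigma_-}{\sigma_++\sigma_-}
&=\frac{a_{IF}T_{IF}}{a_{FF}T_{FF}+a_{II}T_{II}}.\label{asym}
\end{align}
With $\kappa=\sqrt{1-v^2}$, the constants are
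\begin{align}
a_{II}&=\int\frac{d\theta}{\sin\theta},\nonumber\\
a_{IF}&=\frac{v}{2(1+\kappa)^2}\int\! d\theta\,
\big[3+6\kappa+(1-4\kappa)\sin^2\theta\big],\nonumber\\
a_{FF}&=\frac34\int\! d\theta\,\sin\theta\,
\big[F_1\sin^2\theta+F_2P_2(\cos\theta)\big],\nonumber\\
F_l&=v^2\int_{-1}^1d\xi\,\frac{(1-\xi^2)^l}{(1-v^2\xi^2)^2},
\end{align}
where $P_2$ is the Legendre polynomial. For $a_{IF}$ we used
$\oint|\cos\chi|\,d\chi=4$ and $\oint|\cos\chi|^3d\chi=8/3$. We also used the
zeroth and second moments of $\sqrt{1-\xi^2}/(1-v^2\xi^2)$ on $[-1,1]$, which
are $\pi/(1+\kappa)$ and $\pi/[2(1+\kappa)^2]$.

For the estimates below we take $|\cos\theta|<0.8$ and $25<\omega<50$~MeV.
The angular range and the lower energy limit are those of the BESIII barrel
photon selection~\cite{bessigma}.

\subsection{$\psipp$}

For this wide state $\omega$ is comparable with $\Gamma$, and the full
kernel~(\ref{kernel}) is needed. To display the size of the effect, omit the
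smearing and set $W=M$. With $y=2\omega/\Gamma$, Eq.~(\ref{linear}) gives,
for the solutions $R_\mp$,
\beq
T_{IF}=\frac{C+P-yX\pm y^2S}{1+y^2}.
\eeq

Suppose that a light hadron mode shows little structure, so that
$|P|,|X|\ll C$. A scan then cannot distinguish $R\simeq0$ from $R\simeq4C$.
The first solution has $T_{IF}\simeq C$. The second has
$T_{IF}\simeq C(1-y^2)/(1+y^2)$, which is $-0.86\,C$ for $\omega=50$~MeV and
$\Gamma=27$~MeV. The two asymmetries are large and have opposite signs.

The constructive interference in light hadron modes suggested in
Ref.~\cite{wymz} can thus be tested in each charged mode. Where the $\psip$
tail matters it must be kept as a second pole, and Sec.~\ref{several}
applies.

\subsection{$\psip$}

For $\KK$ we have $v=0.9635$, $F_1=2.987$ and $F_2=1.604$, which give
\beq
a_{FF}=2.47,\qquad a_{IF}=2.53,\qquad a_{II}=2.20 .
\eeq
With $12\pi\BR_{ee}/M^2=8562$~nb~\cite{guoyuan}, the central values in
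Eq.~(\ref{twosol}) correspond to $R_-=641$~pb and $R_+=937$~pb, so that
$S=74$~pb.

Apart from a small vacuum polarization factor, the phase is defined in
Ref.~\cite{beskk} by
\beq
\frac{X+iY}C=\frac{3\BR_{ee}}\alpha
\Big(1+\Big|\frac{a_{3g}}{a_\gamma}\Big|e^{i\Phi}\Big),
\eeq
where $3\BR_{ee}/\alpha=3.26$. Both branching fractions and both phases are
reproduced by $C\simeq7.0$~pb, $X\simeq-1.7$~pb and $Y=-C\pm S$. Then
$P=775$~pb.

An observed peak cross section of 700~nb~\cite{wymz} means $\av L=0.082$. For
$\Lambda=100$~MeV the radiator gives
$\av1\simeq1.065\,(2\Lambda/M)^\beta=0.85$. Dropping the small $X$ term and
terms of order $\Gamma/\omega$, we have
\begin{align}
T_{II}&=C\av1,\qquad T_{FF}=T_{II}+P\av L,\nonumber\\
T_{IF}&=T_{II}+Y\av L .
\end{align}
The results are listed in Table~\ref{tab}.

\begin{table}[hbt]
\caption{\label{tab}Predictions at the $\psip$ peak for the central values of
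the two $\KK$ solutions. $Y$ and the coefficients $T$ are in pb.}
\begin{tabular}{cc|cccc|cc}\hline\hline
$10^5\,\BR$ & $\Phi$ & $Y$ & $T_{FF}$ & $T_{II}$ & $T_{IF}$ & $k$ &
${\cal A}$\\ \hline
7.49 & $+110^\circ$ & $+67$ & 69.5 & 6.0 & $+11.4$ & $+0.24$ & $+16\%$\\
10.94 & $-107^\circ$ & $-81$ & 69.5 & 6.0 & $-0.7$ & $-0.11$ & $-1\%$\\
\hline\hline
\end{tabular}
\end{table}

The two asymmetries differ by $0.166$. With $N_\gamma$ background-free events
the statistical error of ${\cal A}$ is at most $N_\gamma^{-1/2}$. About 330
events separate the predictions by three standard deviations, and about 900
by five.

Equation~(\ref{rate}) gives $0.60$~pb. This corresponds to about 2300 events
in a sample of $2.7\times10^9$ $\psip$, before kaon acceptance and detection
efficiency. The sign of $\Phi$, and with it a 46\% difference in the
branching fraction, may therefore be within reach of data already recorded.

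For $p\bar p$ there are two form factors. By Eq.~(\ref{interval}), the
solutions $3.21\times10^{-4}$ and $3.47\times10^{-4}$ of Ref.~\cite{bespp}
are the ends of an allowed interval. The proton angular distribution reported
there changes with energy, which indicates that $r_\perp\neq0$ and that the
true value lies inside.

\subsection{$\jpsi$}

Here the continuum is a small part of the peak cross section.
Equations~(\ref{linear}) and~(\ref{asym}) then give the difference between
the two predicted asymmetries as
\beq
\delta{\cal A}\simeq\frac{a_{IF}}{a_{FF}}\,\frac{R_+-R_-}{R_++R_-}.
\eeq
For $\KK$ we find $a_{IF}=2.38$ and $a_{FF}=2.15$. The interference shifts
the branching fraction by about $\pm5\%$~\cite{babarkk}, so
$\delta{\cal A}\simeq0.055$. A separation by five standard deviations needs
about $8\times10^3$ events. With $\BR\simeq3\times10^{-4}$~\cite{pdg}, a
sample of $10^{10}$ $\jpsi$ contains about $2\times10^4$ in our photon
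window, again before losses.

For $\Sigma^+\bar\Sigma^-$ and the other hyperon pairs, Eq.~(\ref{spin}) is
the natural method. It needs no radiated photon, but it does need an angular
analysis at each scan point, including the continuum.

\section{The dependence on experimental conditions}
\label{cond}

We now consider the role of the machine parameters and the departures from
(i) and (ii). The sizes quoted for the corrections are estimates, not
rigorous bounds.

\subsection{Dependence on energy spread and beam energy}

The energy spread and the beam energy enter Eq.~(\ref{main}) only through
$\Ker$. The derivation of that equation does not use the Gaussian form of
$G$. It therefore also holds for a sum of runs with drifting energy, if
$\Ker$ is weighted by luminosity.

For a narrow resonance $\Ker\simeq\av L$, the same factor which determines
the number of resonances produced. It cancels when the yields are normalized
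to that number. Neither $\Delta$ nor $W-M$ then has to be known accurately.

\subsection{Dependence on photon energy}

If the continuum varies with energy, put $\delta c=c(E)-c(E-\omega)$ and
$\delta D=D(E)-D(E-\omega)$. The right side of Eq.~(\ref{square}) becomes
\beq
\Ker R+2\re\av{(\delta c,r)\,\delta D}+\av{\|\delta c\|^2}.
\eeq
For $c\propto E^{-p}$ and a narrow resonance, the second term is about
$-p\,\omega/M$ times the original interference term, and the third is of
second order. For $\psip\to\KK$, with $p=3$, the factor is 2--4\%. The
resulting shift of $\BR_f$ is below 1\% and can be corrected.

Corrections to the eikonal currents begin at relative order $\omega$ over a
hadronic scale, and their first term is fixed by Low's theorem~\cite{low}.
They would matter most in the large $\bm j_F^2$ term. It is therefore best to
take $T_{FF}$ from the total yield and $T_{IF}$ from the charge-odd part of
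the radiative events.

This choice is protected by charge conjugation. In one-photon annihilation
the hadronic system is odd under charge conjugation if the photon comes from
the beams, and even otherwise. The square of either amplitude is charge even
at any $\omega$, so radiative decays of the resonance cannot produce an
asymmetry by themselves. Two-photon exchange is part of $c$ and is covered by
Eq.~(\ref{main}). In the simpler Eq.~(\ref{asym}) it is a correction of
relative order $\alpha\ln(M/\Lambda)$.

Direct emission still interferes with the radiation from the beams. For
$\psip\to\KK\gamma$ the nearest sources are the $\chi_{c0}$ and $\chi_{c2}$.
We estimate their tails from the electric dipole line shape,
\beq
\frac{d\BR}{d\ln\omega}\simeq\sum_{J=0,2}\BR_J\,\frac{\Gamma_J}{2\pi}\,
\frac{\omega\,(\omega/\omega_J)^3}{(\omega_J-\omega)^2}.
\eeq
The product branching fractions $\BR_J$ are about $6\times10^{-4}$ and
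$1\times10^{-4}$, the widths $\Gamma_J$ are 11 and 2~MeV, and the photon
energies $\omega_J$ are 261 and 128~MeV~\cite{pdg}.

Relative to the eikonal decay rate, the tails are 0.1\% at 25~MeV and 2\% at
50~MeV. In amplitude these fractions are 3\% and 15\%, which is why we stop
at 50~MeV. The resonant part of ${\cal A}$ is about $\pm8$ percentage points,
so we expect shifts of one or two points. This is small compared with the
separation of 17 points in Table~\ref{tab}.

\subsection{Dependence on invariant mass requirement}

The cancellation of $U_F$ requires that the unobserved photons below
$\Lambda$ be left unrestricted. A cut on the hadronic mass, or a kinematic
fit, restricts their total energy instead. If its scale is comparable with
$\Lambda$, the two selections differ only in events with a second energetic
photon. The correction is then of relative order $\beta$, and it can be
calculated from Eq.~(\ref{state}) without new hadronic input.

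The efficiency must be evaluated with a generator that adds initial and final
state radiation coherently, as in Ref.~\cite{ceex}. A simulation that
generates the two independently has no $T_{IF}$ term.

We have not evaluated backgrounds from fake low-energy photons and
misidentified muons, or charge asymmetries of the detector. These will decide
whether the statistical sensitivity estimated above can be reached. The
$\mu^+\mu^-\gamma$ channel, for which $c$ and $r$ are both known, provides a
control sample. BaBar has measured such asymmetries for muons and pions at a
higher energy~\cite{babarasym}.

\section{Summary and Perspectives}

A line-shape scan confines a branching fraction to the
interval~(\ref{interval}), or to its two end points for a mode with one
amplitude. We have shown that $\EE$ data contain the information needed to go
further. In the soft-photon approximation, for any mode with charged hadrons,
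Eq.~(\ref{main}) gives a unique branching fraction at a single beam energy,
whatever the continuum amplitude. The same observable removes the multiple
solutions of overlapping resonances. For hyperon pairs, Eq.~(\ref{spin})
gives a unique result from the spin density matrix. Neutral modes with a
single amplitude remain ambiguous in this approximation.

The most immediate test is the charge asymmetry of $\KK\gamma$ at the $\psip$
peak. A value near $+16\%$ would select $\BR=7.5\times10^{-5}$ and a positive
phase. A value near zero would select $10.9\times10^{-5}$ and a negative one.
Repeating the measurement at the $\jpsi$ would show whether the two states
have the same sign of the phase, as its proposed universality requires. The
derivations use no property specific to charm, so they apply to the
$\Upsilon$ states as well.

\begin{thebibliography}{99}

\bibitem{wymz} P.~Wang, C.~Z.~Yuan, X.~H.~Mo and D.~H.~Zhang,
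arXiv:hep-ph/0212139; see also Phys. Lett. B {\bf 593}, 89 (2004).

\bibitem{guoyuan} Y.~P.~Guo and C.~Z.~Yuan, Phys. Rev. D {\bf 105}, 114001
(2022), arXiv:2203.00244.

\bibitem{bessigma} BESIII Collaboration, arXiv:2610.26673.

\bibitem{beskkpi} BESIII Collaboration, arXiv:2606.12493 and
arXiv:2606.12002.

\bibitem{beskk} BESIII Collaboration, arXiv:2603.29854.

\bibitem{bespp} BESIII Collaboration, arXiv:2608.15074.

\bibitem{besll} BESIII Collaboration, Phys. Rev. D {\bf 104}, L091104 (2021).

\bibitem{multi} A.~D.~Bukin, arXiv:0710.5627; C.~Z.~Yuan, X.~H.~Mo and
P.~Wang, arXiv:0911.4791; K.~Zhu, X.~H.~Mo, C.~Z.~Yuan and P.~Wang,
arXiv:1108.2760; V.~M.~Malyshev, arXiv:1505.01509; Y.~Bai and D.~Y.~Chen,
arXiv:1901.01394.

\bibitem{eyw} R.~M.~Eisberg, D.~R.~Yennie and D.~H.~Wilkinson, Nucl. Phys.
{\bf 18}, 338 (1960); H.~Feshbach and D.~R.~Yennie, Nucl. Phys. {\bf 37}, 150
(1962).

\bibitem{spider} C.~Iaconis and I.~A.~Walmsley, Opt. Lett. {\bf 23}, 792
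(1998).

\bibitem{gps} M.~Greco, G.~Pancheri-Srivastava and Y.~Srivastava, Nucl. Phys.
B {\bf 101}, 234 (1975).

\bibitem{ceex} S.~Jadach, B.~F.~L.~Ward and Z.~Was, Phys. Rev. D {\bf 63},
113009 (2001); S.~Jadach and S.~Yost, arXiv:1801.08611; T.~Dave, L.~Flower,
J.~Paltrinieri and W.~J.~Torres Bobadilla, arXiv:2611.27883.

\bibitem{asym} S.~Binner, J.~H.~K\"uhn and K.~Melnikov, Phys. Lett. B
{\bf 459}, 279 (1999); H.~Czy\.z, A.~Grzeli\'nska and J.~H.~K\"uhn, Phys.
Lett. B {\bf 611}, 116 (2005); A.~Afanasev, S.~J.~Brodsky, C.~E.~Carlson and
A.~Mukherjee, arXiv:0903.4188.

\bibitem{babarasym} BaBar Collaboration, arXiv:1508.04008.

\bibitem{yfs} D.~R.~Yennie, S.~C.~Frautschi and H.~Suura, Ann. Phys. (N.Y.)
{\bf 13}, 379 (1961).

\bibitem{kf} E.~A.~Kuraev and V.~S.~Fadin, Sov. J. Nucl. Phys. {\bf 41}, 466
(1985).

\bibitem{fano} U.~Fano and J.~W.~Cooper, Phys. Rev. {\bf 137}, A1364 (1965).

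\bibitem{fkm} V.~S.~Fadin, V.~A.~Khoze and A.~D.~Martin, Phys. Rev. D
{\bf 49}, 2247 (1994); K.~Melnikov and O.~Yakovlev, Phys. Lett. B {\bf 324},
217 (1994).

\bibitem{fk} G.~F\"aldt and A.~Kup\'s\'c, Phys. Lett. B {\bf 772}, 16 (2017).

\bibitem{vpr} O.~Raz, N.~Dudovich and B.~Nadler, IEEE Trans. Signal Process.
{\bf 61}, 1632 (2013).

\bibitem{babarkk} BaBar Collaboration, Phys. Rev. D {\bf 92}, 072008 (2015),
arXiv:1507.04638.

\bibitem{pdg} Particle Data Group, Phys. Rev. D {\bf 110}, 030001 (2024).

\bibitem{low} F.~E.~Low, Phys. Rev. {\bf 110}, 974 (1958).

\end{thebibliography}

\end{document}
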